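\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

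\begin{document}

\title[$k$-rigid and $(k+1)$-rigid Lie algebras]{$k$-rigidity and $(k+1)$-rigidity \\ of $k$-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrionuevo and Tirao asked whether a $k$-step nilpotent Lie algebra can be rigid among the Lie algebras that are at most $(k+1)$-step nilpotent, and gave evidence for a negative answer. We show that the answer is yes: the $3$-step nilpotent algebra of Dixmier and Lister is $4$-rigid. There is no $2$-step example of dimension greater than $3$.

We also classify, for every $k\ge 3$, the $k$-rigid naturally graded Lie algebras of large dimension. They are the free $k$-step nilpotent Lie algebras and their quotients by the surface relation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic zero. The Lie brackets on $\K^n$ form an affine variety $\L_n$, on which $\GL_n(\K)$ acts with the isomorphism classes as orbits. It contains the variety $\N_n$ of nilpotent brackets and, for each $k$, the variety $\N_{n,k}$ of those that are at most $k$-step nilpotent. A bracket is \emph{rigid} in one of these varieties if its orbit is open there, and \emph{$k$-rigid} means rigid in $\N_{n,k}$.

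The study of these varieties goes back to Vergne \cite{V}. Motivated by the conjecture that nilpotent Lie algebras are not rigid in $\L_n$, Barrionuevo and Tirao raised two questions \cite{BTS,BT}:
\begin{itemize}
\item Are there many or few $k$-rigid $k$-step nilpotent Lie algebras?
\item Can a $k$-step nilpotent Lie algebra be $(k+1)$-rigid?
\end{itemize}

They proved that the free $k$-step nilpotent Lie algebra $L_{(k)}(d)$ on $d$ generators is $k$-rigid \cite{BTS} (see also \cite{BST}), and that for $k\ge3$ no other non-abelian graph Lie algebra is \cite{BT}. Further $k$-rigid algebras are known for $k=2$ \cite{A,GR} and in dimension at most $7$ \cite{BCC}. Agrachev and Marigo \cite{AM} solved a related problem for the quotients of $L_{(k)}(d)$ by subspaces of its center.

To our knowledge, the only positive examples for the second question were the rigid filiform algebras of dimension at most $6$, for which $\N_{n,k+1}=\N_{n,k}$. Apart from dimension $3$, neither the free nilpotent, nor the Heisenberg, nor the $2$-step graph Lie algebras are $(k+1)$-rigid, and \cite{BTS} offers this as evidence for a negative answer.

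We show that the answer is positive.
\begin{itemize}
\item \emph{The $8$-dimensional $3$-step nilpotent Lie algebra of Dixmier and Lister \cite{DL} is rigid in $\N_{8,4}$} (Theorem \ref{thm:DL}).
\end{itemize}
This algebra does have nilpotent deformations, but they jump from $3$ steps to at least $5$. Its second $4$-nil cohomology is not zero, so the usual criterion does not apply. We study instead the limit of the descending central series along a formal deformation. The number of steps is the least possible: no $2$-step nilpotent Lie algebra of dimension at least $4$ is $3$-rigid (Theorem \ref{thm:2step}).

For naturally graded Lie algebras we also answer the first question. Let $S_{(k)}(g)$ be the quotient of $L_{(k)}(2g)$ by the relation $[x_1,y_1]+\dots+[x_g,y_g]=0$.
\begin{itemize}
\item \emph{For each $k\ge3$, up to finitely many exceptions, the $k$-rigid naturally graded Lie algebras are exactly the $L_{(k)}(d)$ and the $S_{(k)}(g)$} (Theorem \ref{thm:class} and Corollary \ref{coro:class}).
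\end{itemize}
The main tool is a converse to the Nijenhuis--Richardson theorem. In the naturally graded case, $k$-rigidity forces the second adjoint cohomology to vanish in all non-negative degrees. This vanishing passes to every graded subalgebra and bounds its number of relations.

We do not list the finitely many exceptions. Nor do we decide whether $\N_n$ has rigid points for large $n$, although it follows that only finitely many naturally graded algebras of any given nilpotency index can be rigid in $\N_n$.

\section{Some preliminaries}

We write $\n=\n^1\supseteq\n^2\supseteq\cdots$ for the descending central series of a Lie algebra $\n$, and $\mu$ or $[\ ,\ ]$ for its bracket. The algebra is \emph{naturally graded} if it has a grading $\n=\n_1\oplus\dots\oplus\n_k$ and is generated by $\n_1$. An example is the standard filiform algebra
\[ \f=\langle e_0,e_1,\dots,e_k\rangle,\qquad [e_0,e_i]=e_{i+1}\quad(1\le i<k). \]
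Brackets that are not listed are zero or follow by antisymmetry.

\subsection{Criteria for rigidity}

The tangent space of the orbit $\O(\mu)$ at $\mu$ consists of the coboundaries
$\delta f(x,y)=[fx,y]+[x,fy]-f[x,y]$.
The space $H^2_{k\textrm{-nil}}(\mu,\mu)$ consists of the maps $\sigma$ for which $\mu+\varepsilon\sigma$ is an at most $k$-step nilpotent Lie bracket over $\K[\varepsilon]/(\varepsilon^2)$, taken modulo coboundaries. If it vanishes, then $\mu$ is $k$-rigid (\cite{BCC}, \cite[Appendix]{BTS}).

We need a second, equally standard, criterion. Let $R=\K[[s]]$, let $K$ be its field of fractions and let $\overline K$ be an algebraic closure of $K$.

\begin{lemma}\label{lemma:curve}
Let $\mu\in\N_{n,k}$. Suppose that every at most $k$-step nilpotent Lie bracket on $R^n$ that reduces to $\mu$ modulo $s$ is isomorphic to $\mu$ over $\overline K$. Then $\mu$ is $k$-rigid.
\end{lemma}

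\begin{proof}
An orbit is open in its closure. So if $\mu$ is not $k$-rigid, it lies on an irreducible curve of $\N_{n,k}$ that is not contained in $\overline{\O(\mu)}$. Completing the normalization of the curve at a point over $\mu$ gives a bracket $\lambda$ on $R^n$ as in the statement. Some polynomial vanishes on $\O(\mu)$, hence on $\GL_n(\overline K)\cdot\mu$, but not at $\lambda$. This contradicts the hypothesis.
\end{proof}

\subsection{Linear deformations}

Let $(\n,\mu)$ be nilpotent. Each of the following constructions gives Lie brackets $\mu_t$, $t\in\K$, with $\mu_0=\mu$.
\begin{enumerate}
\item[(D1)] \cite{GH} Let $\n=\langle x\rangle\oplus\h$ with $\h$ an ideal, and let $E\in\Der(\h)$. Keep the bracket of $\h$ and replace $\ad_x|_\h$ by $\ad_x|_\h+tE$.
\item[(D2)] \cite[Corollary 3.2]{BTS} Let $\alpha,\beta\in\n^*$ be linearly independent, and suppose that $\ker\alpha\cap\ker\beta$ is a subalgebra centralized by $y$. Put $\mu_t=\mu+t\,\alpha\wedge\beta\otimes y$.
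\end{enumerate}

\section{The Dixmier--Lister algebra}

\subsection{A family attached to binary cubics}

Let $A$ be a vector space with basis $p,q$, and let $\det(a,b)$ be the determinant in this basis. Take three copies $A_0,A_1,A_2$ of $A$, and write $a_i$ for the copy of $a\in A$ in $A_i$. For a bilinear map $\vp:A\times A\to A$ define
\[ \dl_\vp=A_1\oplus A_2\oplus\langle u_1,u_2\rangle\oplus A_0, \]
with brackets
\begin{equation}\label{eqn:family}
[a_i,b_i]=\det(a,b)\,u_i,\qquad [u_i,a_i]=a_0,\qquad [a_1,b_2]=\vp(a,b)_0,
\end{equation}
for $i=1,2$. The Jacobi identity reduces to
$\det(a,b)c+\det(b,c)a+\det(c,a)b=0$, which holds in dimension $2$. Thus $\dl_\vp$ is a $3$-step nilpotent Lie algebra, with $\dl_\vp^2=\langle u_1,u_2\rangle\oplus A_0$ and $\dl_\vp^3=A_0$. We attach to it the binary cubic
\[ f_\vp(a)=\det(a,\vp(a,a)). \]
Let $\dl$ be the member of the family given by
\begin{gather*}
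[p_i,q_i]=u_i,\qquad [u_i,p_i]=p_0,\qquad [u_i,q_i]=q_0\qquad(i=1,2),\\
[p_1,p_2]=q_0,\qquad [q_1,q_2]=p_0.
\end{gather*}
Its cubic is $f(xp+yq)=x^3-y^3$.

\begin{lemma}\label{lemma:cubic}
Over any algebraically closed field of characteristic zero, if $f_\vp$ has non-zero discriminant, then $\dl_\vp\cong\dl$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in A^*$. Replacing $a_1$ by $a_1+\alpha(a)u_2$ and $b_2$ by $b_2-\beta(b)u_1$ preserves the form of \eqref{eqn:family} and adds $\alpha(a)b+\beta(b)a$ to $\vp(a,b)$. These maps form a $4$-dimensional subspace of the kernel of $\vp\mapsto f_\vp$. The latter is a surjection from an $8$-dimensional space onto a $4$-dimensional one, so they form the whole kernel. Hence the isomorphism class of $\dl_\vp$ depends only on $f_\vp$.

The class does not change when $\SL(A)$ acts on $f_\vp$. Multiplying the elements of $A_1\oplus A_2$ by $c$, the $u_i$ by $c^2$ and the elements of $A_0$ by $c^3$ divides $f_\vp$ by $c$. Finally, any two cubics with distinct roots are proportional up to the action of $\SL(A)$.
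\end{proof}

\begin{remark}
The algebra of \cite{DL}, the first known characteristically nilpotent Lie algebra, is given by
\begin{gather*}
[e_1,e_2]=-[e_3,e_4]=e_5,\qquad [e_1,e_3]=[e_2,e_4]=e_6,\\
[e_1,e_4]=-[e_2,e_6]=-[e_3,e_5]=e_7,\\
[e_2,e_3]=-[e_1,e_5]=-[e_4,e_6]=e_8.
\end{gather*}
With $i^2=-1$, put $P_\pm=e_1\pm ie_4$, $Q_\pm=e_3\pm ie_2$ and $U_\pm=e_5\mp ie_6$. The non-zero brackets become
\begin{gather*}
[P_\pm,Q_\pm]=\pm2iU_\pm,\qquad [U_\pm,P_\pm]=2e_8,\qquad [U_\pm,Q_\pm]=2e_7,\\
[P_+,P_-]=-2ie_7,\qquad [Q_+,Q_-]=2ie_8.
\end{gather*}
After rescaling, this is $\dl_\vp$ with $f_\vp=ax^3+by^3$ and $ab\neq0$. So it is isomorphic to $\dl$.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:DL}
The $3$-step nilpotent Lie algebra $\dl$ is rigid in $\N_{8,4}$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lemma:curve}. Let $\g=R^8$ be a Lie algebra over $R$ with $\g^5=0$ and $\g/s\g=\dl$. Put $\g_K=K\otimes_R\g$ and $G^i=\g\cap\g_K^i$. Each $G^i$ is a direct summand of the $R$-module $\g$, so its image $F^i$ in $\dl$ has dimension $\dim_K\g_K^i$. Moreover
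\[ F^i\supseteq\dl^i,\qquad [F^i,F^j]\subseteq F^{i+j},\qquad F^5=0. \]

\noindent{\bf Step 1: $F^2=\dl^2$.}
Otherwise $F^2$ contains some $v=a_1+b_2\ne0$. Suppose that $a\ne0$, the case $b\ne0$ being analogous, and choose $c\in A$ with $\det(a,c)=1$. Then $[v,c_1]\in u_1+A_0$, and $[[v,c_1],v]=a_0$ is a non-zero element of $F^5$. This is a contradiction.

\smallskip
\noindent{\bf Step 2: $F^3=A_0$.}
Otherwise $F^3$ contains a non-zero element of $\langle u_1,u_2\rangle$, and bracketing it with $\dl$ gives $F^4\supseteq A_0$. Since $\g_K$ is nilpotent,
\[ 4=\dim F^2>\dim F^3>\dim F^4\ge2. \]
So the graded Lie algebra associated to $\g_K$ has components of dimensions $4,1,1,2$. Let $u$ and $w$ span those of degrees $2$ and $3$, and write $[x,u]=\ell(x)w$ for $x$ of degree $1$. Then $\ell\ne0$. For $x,y$ of degree $1$ we have $[[x,y],u]=0$, and therefore $\ell(y)[x,w]=\ell(x)[y,w]$. Hence $[\ker\ell,w]=0$, and the component of degree $4$ has dimension at most $1$. This is again a contradiction.

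\smallskip
\noindent{\bf Step 3: $G^4=0$.}
The modules $V=\g/G^2$ and $T=G^2/G^3$ are free of ranks $4$ and $2$. Each $\tau\in T^*$ defines an alternating form $\tau([\ ,\ ])$ on $V$. Its Pfaffian is a quadratic form in $\tau$, which reduces to $\pm\tau(u_1)\tau(u_2)$ modulo $s$. By Hensel's lemma, $u_1^*,u_2^*$ lift to a basis $\tau_1,\tau_2$ of $T^*$ consisting of zeros of the Pfaffian.

The forms defined by $\tau_2$ and $\tau_1$ have rank $2$ over $K$. Their kernels are thus direct summands of $V$ of rank $2$, and they reduce to $A_1$ and $A_2$ respectively. Lift these kernels to free submodules $B_1,B_2\subseteq\g$ of rank $2$ whose images in $\dl$ are $A_1,A_2$. Then
\[ \g=B_1\oplus B_2\oplus G^2,\qquad [B_1,B_2]\subseteq G^3, \]
and $[B_i,B_i]$ is generated by a lift $\tilde u_i$ of $u_i$. By the Jacobi identity,
\begin{equation}\label{eqn:cross}
[\tilde u_1,B_2]\subseteq G^4,\qquad [\tilde u_2,B_1]\subseteq G^4.
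\end{equation}
The map $\ad_{\tilde u_i}:B_i\to G^3$ is an isomorphism, because it is one modulo $s$. Hence
\[ [B_2,G^3]=[B_2,[\tilde u_1,B_1]]\subseteq[G^4,B_1]+[\tilde u_1,G^3]\subseteq G^5=0. \]
In the same way $[B_1,G^3]=0$, and also $[G^2,G^3]=0$. So $G^3$ is central and $G^4=0$.

\smallskip
\noindent{\bf Step 4: $\g$ belongs to the family.}
Lift $p_0,q_0$ to a basis $\tilde p_0,\tilde q_0$ of $G^3$, and define $\tilde p_i,\tilde q_i\in B_i$ by $[\tilde u_i,\tilde p_i]=\tilde p_0$ and $[\tilde u_i,\tilde q_i]=\tilde q_0$. These lift $p_i,q_i$, so $[\tilde p_i,\tilde q_i]=c_i\tilde u_i$ with $c_i\in1+sR$. Let $\gamma_i\in1+sR$ be a cube root of $c_i$. Multiplying $\tilde u_i$ by $\gamma_i$ and dividing $\tilde p_i,\tilde q_i$ by $\gamma_i$, we get $c_i=1$.

The brackets in \eqref{eqn:cross} and $[\tilde u_1,\tilde u_2]$ vanish by Step 3. Thus $\g$ has the form \eqref{eqn:family} for a bilinear map $\vp$ over $R$, and $f_\vp$ reduces to $x^3-y^3$. Its discriminant is not zero, so $\g$ is isomorphic to $\dl$ over $\overline K$ by Lemma \ref{lemma:cubic}.
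\end{proof}

\begin{proposition}\label{prop:five}
The Lie algebra $\dl$ is not rigid in $\N_{8,5}$.
\end{proposition}

\begin{proof}
Let $\h$ be the ideal spanned by the basis vectors other than $p_1$. Define $E:\h\to\h$ by
\[ Ep_2=q_2,\qquad Eq_2=-2u_1,\qquad Eq_1=-u_2,\qquad Ep_0=q_0, \]
and $Eu_1=Eu_2=Eq_0=0$. The derivation identity has non-zero terms for three pairs of basis vectors only, and for these
\begin{align*}
[Eq_1,p_2]+[q_1,Ep_2]&=-p_0+p_0=E[q_1,p_2],\\
[Eq_1,q_2]+[q_1,Eq_2]&=-q_0+2q_0=E[q_1,q_2],\\
[Eu_2,p_2]+[u_2,Ep_2]&=q_0=E[u_2,p_2].
\end{align*}
Apply (D1) with $x=p_1$. The chain
$\dl\supset\langle q_2\rangle+\dl^2\supset\dl^2\supset\dl^3\supset\langle q_0\rangle\supset0$
is a central series for $\mu_t$, and $(\ad_{p_1}+tE)^4p_2=2t^3q_0$. So $\mu_t$ is $5$-step nilpotent for $t\ne0$.
\end{proof}

\begin{remark}
Write this deformation as $\mu_t=\mu+t\sigma$. Since $\sigma(\dl^i,\dl)\subseteq\dl^i$, the bracket $\mu+\varepsilon\sigma$ is at most $4$-step nilpotent. If $\sigma=\delta f$, evaluating at $(p_1,p_2)$ gives $f(q_0)\in-q_2+\dl^2$. Evaluating at $(q_0,p_2)$ then gives $0=[f(q_0),p_2]\in u_2+A_0$, which is absurd. Hence $H^2_{4\textrm{-nil}}(\dl,\dl)\ne0$, although $\dl$ is $4$-rigid.
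\end{remark}

\section{2-step nilpotent Lie algebras}

The next theorem was proved in \cite{BTS} for Heisenberg and graph Lie algebras.

\begin{theorem}\label{thm:2step}
No $2$-step nilpotent Lie algebra of dimension $n\ge4$ is rigid in $\N_{n,3}$.
\end{theorem}

\begin{proof}
Write $\n=V\oplus Z$ with $Z=\n^2$, and let $d=\dim V\ge3$ and $m=\dim Z$.

\smallskip
\noindent{\bf Case 1: $m\le3$.}
There is $v\in V$ such that $\ad_v$ has rank $1$ or $2$. This is clear if $m=1$. If $m\ge2$, the determinant of the form $\xi([\ ,\ ])$ on the quotient of $\n$ by its center vanishes for some non-zero $\xi\in Z^*$. Then some non-central $v$ satisfies $[v,\n]\subseteq\ker\xi$.

Choose $W\subseteq V$ of codimension $2$ with $v\in W\subseteq\ker\ad_v$, and choose $\alpha,\beta$ with common kernel $W\oplus Z$. Apply (D2) with $y=v$. The derived algebra of $\mu_t$ lies in $\langle v\rangle\oplus Z$, and for $t\ne0$ it does not lie in $Z$. The adjoint maps of $v$ and of the elements of $Z$ are unchanged. So $\mu_t$ is $3$-step nilpotent for $t\ne0$.

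\smallskip
\noindent{\bf Case 2: $d(m-1)>\binom d3$.}
Fix a non-zero $z\in Z$. There is a non-zero bilinear map $\psi:Z\times V\to\K$ with $\psi(z,V)=0$ and
\[ \psi([x,y],w)+\psi([y,w],x)+\psi([w,x],y)=0\qquad(x,y,w\in V), \]
since this is a system of $\binom d3$ equations in $d(m-1)$ unknowns. Add to $\mu$ the brackets $[u,x]=t\psi(u,x)z$, for $u\in Z$ and $x\in V$. The result is a Lie bracket, and it is $3$-step nilpotent for $t\ne0$.

\smallskip
\noindent{\bf Case 3: $4\le m\le1+(d-1)(d-2)/6$.}
Here $d\ge6$ and $m\le\frac12\binom d2$, so that
\[ m\left(\tbinom d2-m\right)\ge4\left(\tbinom d2-4\right)>d^2. \]
Thus $\Hom(\Lambda^2V,Z)$ has larger dimension than $\GL(V)\times\GL(Z)$, and it contains no open orbit. Two surjective maps define isomorphic Lie algebras only if they lie in the same orbit. So $\n$ is not even $2$-rigid.
\end{proof}

\section{Surface Lie algebras}

For $g\ge2$ let $V=\langle x_1,y_1,\dots,x_g,y_g\rangle$ and $\rho=\sum_i[x_i,y_i]\in\Lambda^2V$. The algebra
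\[ S_{(k)}(g)=L_{(k)}(2g)/(\rho) \]
is the $k$-step quotient of the graded Lie algebra of the fundamental group of a closed orientable surface of genus $g$ \cite{La}. Its rigidity rests on the classical observation that higher order terms in the surface relation can be absorbed by a change of generators.

\begin{theorem}\label{thm:surface}
For $g\ge2$ and $k\ge3$, the Lie algebra $S_{(k)}(g)$ is $k$-rigid and it is not $(k+1)$-rigid.
\end{theorem}

\begin{proof}
Let $\n=S_{(k)}(g)$ and $0\ne v\in V$. Since $\dim V\ge4$, there are independent $\alpha,\beta\in V^*$ with $\alpha(v)\ne0$ and $(\alpha\wedge\beta)(\rho)=0$. They define an epimorphism $\n\to L_{(k)}(2)$ that does not kill $v$. It follows that $\dim\n_k\ge2$, and that $\ad_x^{k-1}v\ne0$ for some $x\in V$.

Let $[\ ,\ ]_\varepsilon=\mu+\varepsilon\sigma$ be an at most $k$-step nilpotent Lie bracket. Then $\sum_i[x_i,y_i]_\varepsilon=\varepsilon u$ for some $u\in\n$. Bracketing $k-1$ times with $x\in V$ gives $\ad_x^{k-1}u=0$, so $u\in\n^2=[V,\n]$ by the previous paragraph. Write $u=\sum_i([x_i',y_i]+[x_i,y_i'])$. The elements $x_i-\varepsilon x_i'$ and $y_i-\varepsilon y_i'$ satisfy the relation $\rho=0$ for $[\ ,\ ]_\varepsilon$. They therefore define a homomorphism $\mathrm{id}-\varepsilon f$ from $\n$ to the deformed algebra, which means that $\sigma=\delta f$. Hence $H^2_{k\textrm{-nil}}(\mu,\mu)=0$ and $\n$ is $k$-rigid.

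Now take a graded epimorphism $\n\to\f$ and a non-zero $z\in\n_k$ in its kernel. Apply (D2) to the pull-backs of $e_0^*$ and $e_k^*$, with $y=z$. The element $z$ stays central and $\n/\langle z\rangle$ is unchanged, so $\mu_t$ is at most $(k+1)$-step nilpotent. If $a,b\in V$ lift $e_0,e_1$, then bracketing $b$ with $a$ on the left $k$ times in $\mu_t$ gives $tz$. So $\mu_t$ is $(k+1)$-step nilpotent for $t\neq0$.
\end{proof}

\section{Naturally graded Lie algebras}

In this section $\n=\n_1\oplus\dots\oplus\n_k$ is naturally graded and $k$-step nilpotent. We put $V=\n_1$, $d=\dim V$ and $n_i=\dim\n_i$. For a graded subalgebra $\s$, let $H^q(\s,\n)_j$ be the part of the Chevalley--Eilenberg cohomology given by the cochains that raise degrees by $j$.

\subsection{A vanishing theorem}

\begin{lemma}\label{lemma:resolution}
Suppose that $H^2(\n,\n)_i=0$ for all $i>j$. Then:
\begin{enumerate}[(1)]
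\item $H^3(\n,\n)_i=0$ for all $i\ge j$.
\item $H^2(\s,\n)_i=0$ for all $i>j$ and every graded subalgebra $\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The enveloping algebra $U=U(\n)$ is graded and connected. Let $P_\bullet\to\n^*$ be a minimal graded free resolution of the coadjoint module. Then $P_q\cong U\otimes H_q(\n,\n^*)$, and $H_q(\n,\n^*)_{-i}$ is dual to $H^q(\n,\n)_i$. By hypothesis, $P_2$ is concentrated in degrees $\ge-j$.

By minimality, the space of generators of $P_3$ maps injectively into $\n P_2$, which is concentrated in degrees $>-j$. This proves (1).

By the Poincar\'e--Birkhoff--Witt theorem, $P_\bullet$ is also a free resolution over $U(\s)$. Hence $H_2(\s,\n^*)$ is a graded subquotient of $P_2$, and (2) follows by duality.
\end{proof}

\begin{theorem}\label{thm:vanishing}
If $\n$ is $k$-rigid, then $H^2(\s,\n)_j=0$ for every $j\ge0$ and every graded subalgebra $\s\subseteq\n$.
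\end{theorem}

\begin{proof}
By Lemma \ref{lemma:resolution}(2) it suffices to treat $\s=\n$. Suppose that the largest $j$ with $H^2(\n,\n)_j\ne0$ satisfies $j\geq 0$. We show, by the usual argument from \cite{NR}, that the cocycles of degree $j$ are unobstructed.

Let $C^q$ be the span of the $q$-cochains of degree at least $j$. For $\lambda\in\mu+C^2$, let $J(\lambda)$ be the cyclic sum of $\lambda(\lambda(x,y),z)$, and let $\delta_\lambda$ be given by the formula of the Chevalley--Eilenberg differential for $\lambda$. Since $j\ge0$, we have $J(\lambda)\in C^3$, and $\lambda\in\N_{n,k}$ whenever $J(\lambda)=0$. The identity $\delta_\lambda J(\lambda)=0$ holds for every antisymmetric $\lambda$.

By Lemma \ref{lemma:resolution}(1), the cocycles in $C^3$ are the elements of $\delta C^2$. Write $C^3=\delta C^2\oplus Q$, and let $\pi$ be the projection onto $\delta C^2$. The map $\delta_\lambda$ is injective on $Q$ for $\lambda=\mu$, hence for $\lambda$ in a neighborhood of $\mu$. There, $\pi J(\lambda)=0$ implies $J(\lambda)=0$.

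The differential of $\pi J$ at $\mu$ is, up to sign, the surjection $\delta:C^2\to\delta C^2$. So $X=\{\lambda\in\mu+C^2:J(\lambda)=0\}$ is smooth at $\mu$, and its tangent space consists of all the cocycles in $C^2$. Since $\mu$ is $k$-rigid, a neighborhood of $\mu$ in $X$ lies in $\O(\mu)$. Therefore all these cocycles are coboundaries, contrary to the choice of $j$.
\end{proof}

\subsection{Relations of subalgebras}

Let $W\subseteq V$ be a subspace of dimension $w$. Write the subalgebra that it generates as $\s=L/I$, where $L$ is the free Lie algebra on $W$. The number of defining relations of $\s$ of degree $j$ is
\[ r_j(W)=\dim(I/[L,I])_j. \]
Since $[L,I]_j=[W,I_{j-1}]$, we have $\dim I_j\le\sum_{l=2}^jr_l(W)w^{j-l}$. Witt's formula gives $w^j/j-O(w^{j-1})\le\dim L_j\le w^j/j$. Hence
\begin{equation}\label{eqn:growth}
n_j\ \ge\ \frac{w^j}{j}-O(w^{j-1})-\sum_{l=2}^jr_l(W)\,w^{j-l}.
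\end{equation}
Let $C=\bigoplus_i C_i$ be the centralizer of $W$ in $\n$. The bracket embeds $\n_i/C_i$ into $\Hom(W,\n_{i+1})$, so
\begin{equation}\label{eqn:centralizer}
\dim(\n_i/C_i)\le w\,n_{i+1}.
\end{equation}

The case $W=V$, $j=2$, $i=k$ of the next result is closely related to the non-rigidity criterion in \cite[Section 3]{BT}.

\begin{proposition}\label{prop:relations}
Let $\n$ be $k$-rigid and $2\le j\le i\le k$. Then every linear map $(I/[L,I])_j\to C_i$ is induced by a derivation $L\to\n$ of degree $i-j$. Consequently
\[ r_j(W)\,\dim C_i\ \le\ w\,\dim(\n_{i-j+1}/C_{i-j+1}). \]
\end{proposition}

\begin{proof}
The five-term exact sequence \cite{HS} for the ideal $I$ of $L$ gives an exact sequence of graded spaces
\[ \Der(L,\n)\longrightarrow\Hom_L(I/[I,I],\n)\longrightarrow H^2(\s,\n), \]
whose first map is restriction. Since $L$ acts trivially on $C$, a map as in the statement is an element of degree $i-j\ge0$ of the middle term. By Theorem \ref{thm:vanishing} it is the restriction of a derivation of that degree.

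Such a derivation is determined by a linear map $W\to\n_{i-j+1}$. If this map takes values in $C$, the derivation vanishes on $[L,L]\supseteq I$. The inequality follows.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:class}
For each $k\ge3$ there is a number $N(k)$ with the following property. A naturally graded $k$-step nilpotent Lie algebra of dimension at least $N(k)$ is $k$-rigid if and only if it is isomorphic to some $L_{(k)}(d)$ or to some $S_{(k)}(g)$.
\end{theorem}

\begin{proof}
These algebras are $k$-rigid by \cite[Section 4]{BTS} and Theorem \ref{thm:surface}. If the converse fails, there is a sequence of $k$-rigid algebras $\n$, belonging to neither family, whose dimensions tend to infinity. Since $n_i\le d^i$, also $d\to\infty$. All the estimates below are taken along this sequence.

Passing to a subsequence, we may assume that $n_id^i/\max_l(n_ld^l)$ converges for each $i$. Let $h$ be the least $i$ for which the limit is not zero. Then
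\begin{equation}\label{eqn:peak}
n_i=o(n_hd^{h-i})\quad\text{for }i<h,\qquad n_i=O(n_hd^{h-i})\quad\text{for }i>h.
\end{equation}
Let $0<\theta<1$ be any constant so small that $\theta d\,n_{h+1}\le n_h/2$ along the sequence. Choose subspaces $W\subseteq V$ of dimension $w=\lfloor\theta d\rfloor$.

\smallskip
\noindent{\bf Step 1: $n_h$ has the order of $d^h$.}
By \eqref{eqn:centralizer}, $\dim C_h\ge n_h/2$. Proposition \ref{prop:relations} with $i=h$, together with \eqref{eqn:peak}, gives
\begin{equation}\label{eqn:few}
r_j(W)\le 2w\,n_{h-j+1}/n_h=o(d^j)\qquad(2\le j\le h).
\end{equation}
So $(\theta^h/h-o(1))\,d^h\le n_h\le d^h$ by \eqref{eqn:growth}. From $n_i\le d^i$ and \eqref{eqn:peak} we also get
\begin{equation}\label{eqn:small}
n_i=O(d^{h-1})\qquad\text{for all }i\ne h.
\end{equation}

\smallskip
\noindent{\bf Step 2: $h=k$.}
Suppose that $h<k$. Inserting \eqref{eqn:few} and \eqref{eqn:small} in \eqref{eqn:growth} for $j=h+1$, we find that
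\[ r_{h+1}(W)\ge\frac{w^{h+1}}{h+1}-o(d^{h+1}). \]
Proposition \ref{prop:relations} with $j=h+1$ now gives
\begin{equation}\label{eqn:key}
\Big(\frac{\theta^h}{h+1}-o(1)\Big)\,d^h\dim C_i\ \le\ \dim(\n_{i-h}/C_{i-h})\qquad(h<i\le k).
\end{equation}
If $i\ne2h$, the right hand side is $O(d^{h-1})$ by \eqref{eqn:small}, so $C_i=0$ for large $d$. But $C_k=\n_k\ne0$. Hence $k=2h$, and $h\ge2$ because $k\ge3$.

For $h<i<k$ we have $C_i=0$, and so $n_i\le w\,n_{i+1}$ by \eqref{eqn:centralizer}. Thus $n_{h+1}\le(\theta d)^{h-1}n_k$ for large $d$. This holds for every sufficiently small $\theta$, and $h\ge2$. Therefore
\[ n_{h+1}=o(d^{h-1}n_k). \]
Now fix $\theta$ and take $i=k$ in \eqref{eqn:key}. Using \eqref{eqn:centralizer} once more,
\[ \Big(\frac{\theta^h}{h+1}-o(1)\Big)\,d^hn_k\le\dim(\n_h/C_h)\le w\,n_{h+1}=o(d^hn_k), \]
which is impossible.

\smallskip
\noindent{\bf Step 3: there is at most one relation.}
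We know that $n_k$ has the order of $d^k$. From now on take $W=V$. Proposition \ref{prop:relations} with $i=k$ gives
\[ r_j(V)\,n_k\le d\,n_{k-j+1}\le d^{k-j+2}\qquad(2\le j\le k). \]
Hence $r_2(V)$ is bounded, and $r_j(V)=0$ for $3\le j\le k$ and large $d$. By \eqref{eqn:growth}, $n_k\ge d^k/k-O(d^{k-1})$, while $n_{k-1}\le d^{k-1}/(k-1)$. So for large $d$
\[ r_2(V)\le\frac{d\,n_{k-1}}{n_k}\le\frac{k}{k-1}+o(1)<2. \]
As $\n$ is not free, $\n=L_{(k)}(d)/(\rho)$ for a non-zero $\rho\in\Lambda^2V$.

\smallskip
\noindent{\bf Step 4: $\rho$ is non-degenerate.}
Otherwise $\rho\in\Lambda^2V'$ for a hyperplane $V'$ of $V$. By Proposition \ref{prop:relations}, every element of $\n_k$ is the value at $\rho$ of a derivation of degree $k-2$. Hence $\n_k=[V',\n_{k-1}]$.

Map $V'$ onto $\langle e_1\rangle\subseteq\f$, and map a vector outside $V'$ to $e_0$. This kills $\rho$, so it defines an epimorphism $\n\to\f$. Since $k\ge3$, the image of $[V',\n_{k-1}]$ is spanned by $[e_1,e_{k-1}]=0$. But the image of $\n_k$ contains $e_k$, a contradiction.

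Therefore $\rho$ is non-degenerate, $d=2g$ and $\n\cong S_{(k)}(g)$. This contradicts the choice of the sequence.
\end{proof}

\begin{corollary}\label{coro:class}
\
\begin{enumerate}[(1)]
\item For each $k$, only finitely many naturally graded $k$-step nilpotent Lie algebras are $(k+1)$-rigid. In particular, only finitely many are rigid in the variety of nilpotent Lie algebras of their dimension.
\item For each $k\ge3$ and all large $n$, the naturally graded rigid points of $\N_{n,k}$ are exactly the algebras $L_{(k)}(d)$ and $S_{(k)}(g)$ of dimension $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
A variety has finitely many open orbits, so for (1) it is enough to bound the dimension. An abelian Lie algebra of dimension at least $3$ is not $2$-rigid, and the case $k=2$ is Theorem \ref{thm:2step}. For $k\ge3$, a $(k+1)$-rigid algebra is also $k$-rigid, so Theorem \ref{thm:class} applies. The two families in it are not $(k+1)$-rigid, by \cite[Theorem 4.1]{BTS} and Theorem \ref{thm:surface}.

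A rigid point of $\N_{n,k}$ which is $j$-step nilpotent with $j<k$ is $(j+1)$-rigid. So (2) follows from (1) and Theorem \ref{thm:class}.
\end{proof}

The grading hypothesis cannot be dropped from Theorem \ref{thm:class}.

\begin{example}
For $g\geq 2$ let $V'=\langle x_1,y_1,\dots,x_g,y_g\rangle$ and $V=V'\oplus\langle v\rangle$. Let $\n$ be the quotient of $L_{(3)}(2g+1)$ by the relation
\[ \sum_i[x_i,y_i]+[v,[v,x_1]]=0. \]
As in Theorem \ref{thm:surface}, a first order deformation in $\N_{n,3}$ changes this relation by $\varepsilon u$ with $u\in\n^2$. Modulo $\n^3$, we can absorb $u$ by changing the generators, since $\Lambda^2V=[V',V]$. Moreover $\n^3=[V',\n^2]+[v,[v,V']]$. The first summand is absorbed by changes in $\Hom(V',\n^2)$, and the second by changes in $\mathfrak{sp}(V')$. Hence $\n$ is $3$-rigid.

If $\n$ were naturally graded, the cubic term could be removed by adding elements of $\n^2$ to the generators. This would put $[v,[v,x_1]]$ in $[V',\n^2]$, which is false, as one sees by counting the degree in $v$.
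\end{example}

\end{document}
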